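\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathrm{E}}
\newcommand{\hE}{\widehat{\mathrm{E}}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\med}{\mathrm{med}}

\begin{document}

\title{All-policy realizability suffices\\for reinforcement learning under overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Guarantees for reinforcement learning in large state spaces combine a model for value functions with overlap between the state distributions of different policies. The natural model for policy iteration is all-policy realizability: a known class $\mc F$ approximates the action-value function of every policy. Under the standard overlap conditions, and without resets, this model was known to suffice only for classes that are linear in known features. We show that it suffices for every class. Online, under coverability with constant $C$ and horizon $H$, an $\eps$-optimal policy can be learned from $\mathrm{poly}(C,H,1/\eps,\log|\mc F|)$ episodes. Offline, under concentrability, $O(C^2H^7\eps^{-2}\log|\mc F|)$ trajectories from an unknown Markov policy suffice for both learning and evaluation. The proofs read overlap as a bound on a likelihood ratio, whose consequences do not depend on dimension, and use these consequences in place of linear algebra. We also discuss sparse and unknown features, and which assumptions cannot be dropped.
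\end{abstract}

\section{Introduction}

Sequential decision problems with rich observations have far more states than any study can visit. Learning a good policy then requires two kinds of assumptions. A \emph{representation} condition says which value functions the analyst's model can express. An \emph{overlap} condition bounds the likelihood ratio between the state distribution of each policy and a reference distribution. Overlap is called concentrability when the reference generates an offline data set \citep{munos2008}, and coverability when a learner explores online and the reference is only assumed to exist \citep{xie2023}.

The usual representation condition is Bellman completeness, which asks that the model be closed under Bellman backups \citep{chen2019,xie2023}. It can be destroyed by enlarging the model. \emph{All-policy realizability} has no such defect, since it asks only that the model contain the action-value function of each policy. It is enough for policy iteration if the learner can reset the system to a distribution with good overlap \citep{kakade2002,bagnell2003}. It is not enough for offline data consisting of isolated transitions \citep{foster2022}. Between these cases lie two standard protocols, ordinary online episodes and offline trajectories. \citet{weisz2023} and \citet{tkachuk2024} proved polynomial bounds in these protocols for models that are linear in known features. Their arguments depend on the dimension of the features, and to our knowledge the question has remained open for general models.

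We answer it affirmatively in both protocols. Our use of overlap parallels the analysis of observational studies by \citet{damour2021}. They treat overlap as a likelihood ratio bound and draw two dimension-free conclusions. The Cauchy--Schwarz inequality controls the change in the mean of an arbitrary function, and the total discrepancy between the distributions stays within a fixed budget. We let bounds of these two kinds do the work that the feature dimension does in the linear theory. The remaining obstacle is that the regression needed to check a wrong candidate value function is misspecified. Online, we split that regression into pieces, each of which would be well specified if some \emph{other} candidate were correct. Offline, we attach to every candidate a policy whose value function reveals the candidate's Bellman error.

Several other routes around completeness are known, and each needs a further assumption. Realizability of the optimal value function suffices online with low Bellman rank \citep{jiang2017}, with coverability and a model for density ratios \citep{amortila2024}, or with coverability and a simulator that returns to visited states \citep{mhammedi2024resets}. It suffices offline when every single transition law overlaps with the data \citep{xie2021}; see \citet{liu2026} for recent results under partial coverage. Within the linear theory, \citet{tkachuk2025} treat offline evaluation, and \citet{mhammedi2024linear} and \citet{ke2026} address computation. We borrow two ideas from that theory. \citet{weisz2023} observed that realizability controls the conditional means of functions dominated by the range of the action values. \citet{tkachuk2024} guess this range and then check the width of the resulting confidence set.

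Section~\ref{sec:prelim} states the assumptions. Section~\ref{sec:main} develops the tools and presents both theorems. Section~\ref{sec:models} relates them to particular models and to lower bounds, and Section~\ref{sec:discussion} describes their limits. The two longer proofs are in the appendices.

\section{Preliminaries}
\label{sec:prelim}

Consider an episodic Markov decision process with horizon $H$, a finite action set, and a countable state space divided into disjoint layers $1,\dots,H$. The first layer is a single state $s_1$. At layer $h$ the learner sees $s_h$, takes action $a_h$, and receives a random reward $r_h\ge0$. We write $x_h=(s_h,a_h)$. Rewards sum to at most one along every path, and all functions vanish at layer $H+1$.

Policies are Markov and may randomize. For a policy $\pi$, let $d_h^\pi$ be the law of $x_h$, let $Q^\pi$ be the action-value function, and let $J(\pi)$ be the expected total reward. Let $\pi^\star$ be a deterministic policy that is optimal from every state, with $Q^\star=Q^{\pi^\star}$. In $\E^\pi[\,\cdot\mid x_h]$, the policy $\pi$ is followed from layer $h+1$ on. For a function $f$ of state-action pairs, write $f(s,\pi)=\sum_a\pi(a\mid s)f(s,a)$, let $\pi_f$ be a greedy policy, and define the value, gap and range
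\[
V_f(s)=\max_a f(s,a),\qquad G_f(s,a)=V_f(s)-f(s,a),\qquad \rho_f(s)=\max_af(s,a)-\min_af(s,a).
\]
The learner is given a finite class $\mc F$ of $[0,1]$-valued functions, with $|\mc F|\ge2$. Its restriction to layer $h$ is $\mc F_h$.

\begin{assumption}[All-policy realizability]
\label{as:real}
For a known $\zeta\ge0$ and every policy $\pi$, some $f\in\mc F$ satisfies $\|f-Q^\pi\|_\infty\le\zeta$.
\end{assumption}

An infinite model is handled by taking $\mc F$ to be a $\zeta$-cover of it. In the online protocol, the learner chooses a policy for each episode and observes the resulting trajectory from $s_1$.

\begin{assumption}[Coverability]
\label{as:cover}
There are probability distributions $\mu_1,\dots,\mu_H$ such that $d_h^\pi\le C\mu_h$ for every policy $\pi$ and layer $h$.
\end{assumption}

The learner knows $C$ but has no access to the $\mu_h$. In the offline protocol, the learner receives $n$ independent trajectories from an unknown policy $\pi_b$, which now supplies the reference.

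\begin{assumption}[Concentrability]
\label{as:conc}
Assumption~\ref{as:cover} holds with $\mu_h=d_h^{\pi_b}$.
\end{assumption}

\section{Implications of Overlap and Realizability}
\label{sec:main}

\subsection{Framework}

We first record what a likelihood ratio bound provides. Write $\|R\|_P=(\E_PR^2)^{1/2}$. If $P\le C\mu$, then
\begin{equation}
\label{eq:transfer}
\E_P|R|\le\|R\|_P\le C^{1/2}\|R\|_\mu
\end{equation}
for every function $R$. When $\mu$ cannot be sampled, we compare $P$ with the distributions seen so far. The next bound combines a Cauchy--Schwarz step, similar to the mean-discrepancy argument of \citet{damour2021}, with a budget of the kind used by \citet{xie2023}.

\begin{proposition}[Overlap Budget]
\label{prop:budget}
Let $P,P_1,\dots,P_m$ be distributions on a countable set. Put $\bar P=\max_iP_i$ and $N=\sum_x\{P(x)-\bar P(x)\}_+$. Every bounded function $R$ satisfies
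\[
|\E_PR|\le\Big(\sum_{i=1}^m\|R\|_{P_i}^2\Big)^{1/2}+N^{1/2}\|R\|_P .
\]
Adding $P$ to the list increases $\sum_x\bar P(x)$ by $N$, and $\sum_x\bar P(x)\le C$ whenever $P_i\le C\mu$ for all $i$ and some distribution $\mu$.
\begin{proof}
Write $P=\min(P,\bar P)+(P-\bar P)_+$ and apply the Cauchy--Schwarz inequality to each part. The first part has mass at most one and is dominated by $\sum_iP_i$. The second has mass $N$ and is dominated by $P$. The last two claims follow from the definition of $\bar P$.
\end{proof}
\end{proposition}

Next we express $Q^\star$ through the returns of a fixed policy $\pi_0$, by adding back the gaps of the actions taken. This is the regret representation from the literature on dynamic treatment regimes \citep{murphy2003,robins2004}. Define
\[
Y_h^f=\sum_{t\ge h}r_t+\sum_{t>h}G_f(x_t),\qquad D^f(x_h)=f(x_h)-\E^{\pi_0}[Y_h^f\mid x_h].
\]

\begin{proposition}[Regret Representation]
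\label{prop:regret}
We have $D^{Q^\star}=0$, and every bounded $f$ satisfies
\[
V_f(s_1)-J(\pi_f)=\sum_{h=1}^H\E^{\pi_f}D^f(x_h)-\sum_{h=2}^H\E^{\pi_f}D^f(s_h,\pi_0).
\]
\begin{proof}
Since $Y_h^f=r_h+V_f(s_{h+1})-f(x_{h+1})+Y_{h+1}^f$,
\[
f(x_h)-\E[r_h+V_f(s_{h+1})\mid x_h]=D^f(x_h)-\E[D^f(s_{h+1},\pi_0)\mid x_h].
\]
The left side vanishes for $f=Q^\star$, which gives the first claim by backward induction. For the second, take expectations under $\pi_f$ and sum over $h$. The left side telescopes.
\end{proof}
\end{proposition}

This representation involves gaps rather than values, and gaps are what realizability can control. The following is the general form of the observation of \citet{weisz2023}.

\begin{proposition}[Realizable Forecasts]
\label{prop:forecast}
Suppose Assumption~\ref{as:real} holds and $\|g-Q^{\pi^\circ}\|_\infty\le\zeta$ for some policy $\pi^\circ$. Let $h<t$, and let $|\psi(s,a)|\le\rho_g(s)$ on layer $t$. For any policy $\pi_0$, the function $\E^{\pi_0}[\psi(x_t)\mid x_h]$ is uniformly within $4\zeta$ of a difference of two members of $\mc F_h$.
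\begin{proof}
Let $\rho$ be the range of $Q^{\pi^\circ}$, so that $\rho_g\le\rho+2\zeta$. Clipping $\psi$ to $[-\rho,\rho]$ gives a function $\tilde\psi$ within $2\zeta$ of $\psi$. Define policies $\pi_+$ and $\pi_-$ that follow $\pi_0$ before layer $t$ and $\pi^\circ$ after it. At layer $t$, the policy $\pi_\pm$ takes a maximizer of $Q^{\pi^\circ}(s,\cdot)$ with probability $1/2\pm\tilde\psi(s,\pi_0)/\{2\rho(s)\}$, and a minimizer otherwise, where $0/0=0$. Their values at a state $s$ of layer $t$ differ by $\tilde\psi(s,\pi_0)$. Hence $Q^{\pi_+}(x_h)-Q^{\pi_-}(x_h)=\E^{\pi_0}[\tilde\psi(x_t)\mid x_h]$. Approximating both terms costs another $2\zeta$.
\end{proof}
\end{proposition}

\subsection{Coverability Implies Polynomial Online Learning}
\label{sec:online}

\begin{theorem}
\label{thm:online}
There is an absolute constant $c$ with the following property. Let $\eps,\delta\in(0,1/2)$, and suppose Assumptions~\ref{as:real} and~\ref{as:cover} hold with $\zeta\le\{\eps/(CH)\}^c$. The procedure below uses at most
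\[
(CH/\eps)^c\log^2(|\mc F|/\delta)
\]
online episodes. With probability at least $1-\delta$, it returns a policy $\hat\pi$ with $J(\hat\pi)\ge J(\pi^\star)-\eps$.
\end{theorem}

Appendix~\ref{app:online} contains the proof. From here to the end of this subsection, $\pi_0$ is the uniform policy.

We would like to check a candidate $f$ by regressing $Y_h^f$ on $x_h$. If $f$ is wrong, its gaps need not be dominated by the true range, so Proposition~\ref{prop:forecast} does not apply. We therefore divide the gaps of $f$ among the members of the current set $\mc K\subset\mc F$ of candidates. For a small $p>0$, let $\bar\rho=|\mc K|^{-1}\sum_{g\in\mc K}\rho_g$, and define
\begin{equation}
\label{eq:split}
Z_h^g=\sum_{t\ge h}r_t+\sum_{t>h}\frac{G_f(x_t)\,\rho_g(s_t)}{\bar\rho(s_t)+p},
\qquad
L_h=\sum_{t>h}\ell^f(x_t),\qquad \ell^f=\frac{p\,G_f}{\bar\rho+p}.
\end{equation}
Then
\begin{equation}
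\label{eq:average}
Y_h^f=|\mc K|^{-1}\sum_{g\in\mc K}Z_h^g+L_h .
\end{equation}
Each term in the second sum of $Z_h^g$ is at most $\rho_g/p$. Thus, if $g$ approximates $Q^\star$, the conditional mean of $Z_h^g$ is close to the span of $\mc F_h$. We call $g$ a \emph{witness} for this piece of $Y_h^f$.

The weights in \eqref{eq:split} resemble trimmed inverse propensity weights, and $L_h$ is the part lost to trimming. Overlap makes this part small even under policies that depend on $f$.

\begin{proposition}[Trimming Bound]
\label{prop:trim}
Suppose Assumption~\ref{as:cover} holds and $f$ is uniform on $\mc K$. With probability at least $1/2$, we have $\E^\pi L_h^2\le2CH^2p$ simultaneously for all $\pi$ and $h$.
\begin{proof}
Since $G_f\le\rho_f$, the average of $\ell^f(x)$ over $f\in\mc K$ is at most $p$ at every $x$. By Markov's inequality, $\sum_t\E_{\mu_t}\ell^f\le2Hp$ with probability at least $1/2$. Because $0\le\ell^f\le1$, every policy satisfies $\E^\pi L_h^2\le H\sum_t\E^\pi\ell^f(x_t)\le CH\sum_t\E_{\mu_t}\ell^f$.
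\end{proof}
\end{proposition}

The procedure uses the constants
\begin{equation}
\label{eq:constants}
\begin{gathered}
\gamma=\frac{\eps}{8H},\qquad T=\Big\lceil\frac{16CH^3}{\gamma^2}\Big\rceil+1,\qquad
\lambda=\frac{\gamma}{20\sqrt T},\qquad p=\frac{\lambda^2}{4CH^2},\qquad B=\frac{2H}{p},\\
\theta=\frac{\lambda}{B},\qquad \kappa=\frac{\theta^2}{16},\qquad
M=\big\lceil8\{T+\theta^{-1}\log|\mc F|+\log(2/\delta)\}\big\rceil .
\end{gathered}
\end{equation}
Let $\mc W_h=\mc F_h\cup\{1\}$. Let $\mc U_h$ consist of the linear combinations of members of $\mc W_h$ whose coefficients have $\ell_1$ norm at most $B$.

The \emph{$h$-experiment} with a policy $\pi$ follows $\pi$ on layers $1,\dots,h$ and $\pi_0$ afterwards. The procedure keeps a list $\Pi_h$ of policies for each layer. The \emph{list experiment} at layer $h$ runs the $h$-experiment with a uniformly drawn entry of $\Pi_h$. Let $\pi_f^h$ follow $\pi_f$ before layer $h$ and $\pi_0$ from layer $h$ on. A \emph{batch} consists of $n$ fresh episodes, with $n$ given in \eqref{eq:n}, and $\hE$ denotes its average.

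For each multiple $v$ of $\eps/4$ in $[0,1]$, start with $\mc K=\{g\in\mc F:V_g(s_1)\ge v\}$ and $\Pi_h=(\pi_0)$ for all $h$. Carry out at most $M$ rounds of the following steps, stopping if $\mc K$ becomes empty.
\begin{enumerate}
\item For each $h$, collect a batch from the list experiment. Remove $g$ from $\mc K$ if
\[
\big|\hE[w(x_h)\{g(x_h)-Y_h^g\}]\big|>2B\kappa\quad\text{for some $h$ and $w\in\mc W_h$.}
\]
\item Draw $f$ uniformly from $\mc K$, record $\pi_f$, and define $Z_h^g$ and $L_h$ by \eqref{eq:split}. For each $h$, collect three batches: one from the list experiment, and one from the $h$-experiment with each of $\pi_f$ and $\pi_f^h$.
\item If $\hE L_h^2>3\lambda^2/4$ for some $h$ in one of its three batches, go to the next round.
\item Keep $g$ in $\mc K$ only if, for every $h$, there is a single $u_h^g\in\mc U_h$ such that
\[
\big|\hE[w(x_h)\{u_h^g(x_h)-Z_h^g\}]\big|\le3B\kappa\quad\text{for all $w\in\mc W_h$ and all three batches.}
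\]
\item If Step 4 removed less than a fraction $\theta$ of $\mc K$, append $\pi_f$ and $\pi_f^h$ to $\Pi_h$ for each $h$. Call this an \emph{extension}. Stop after $T$ extensions.
\end{enumerate}
Finally, evaluate each recorded policy on one batch and return the one with the highest average reward.

Step 1 tests orthogonality of residuals, as in \citet{zanette2022}. Step 4 supplies the new mechanism. If many witnesses fail, the candidate set shrinks by a fixed fraction, as in the halving algorithm \citep{littlestone1988}. If few fail, their average predictor explains $Y_h^f$ in the old and the new experiments at once. A poor policy $\pi_f$ must then have reached new state-action pairs, and Proposition~\ref{prop:budget} limits how often that can happen.

\begin{remark}
Theorem~\ref{thm:online} needs Assumption~\ref{as:real} only for deterministic policies. Drawing an action independently at every state writes a randomized policy as a mixture of deterministic ones, so its action-value function is within $\zeta$ of the convex hull of $\mc F$. The proof uses realizability of randomized policies only to find members of the convex sets $\mc U_h$.
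\end{remark}

\subsection{Concentrability Implies Offline Learning and Evaluation}
\label{sec:offline}

We treat two tasks together. For learning, $V_f$ is as before. For evaluating a known policy $\pi_e$, we redefine $V_f(s)=f(s,\pi_e)$. In both cases $G_f=V_f-f$ satisfies $|G_f|\le\rho_f$. Let $\mc Tf(x_h)=\E[r_h+V_f(s_{h+1})\mid x_h]$. The fixed point $Q^\circ$ of $\mc T$ is $Q^\star$ for learning and $Q^{\pi_e}$ for evaluation.

Offline we cannot run new experiments, so we use each candidate $g$ to clip the gaps of the others. With $\med$ denoting the median, define
\[
\psi^{f,g}=\med(0,G_f,G_g),\qquad
\mc T^gf(x_h)=\E^{\pi_b}[r_h+f(x_{h+1})+\psi^{f,g}(x_{h+1})\mid x_h].
\]
Let $Q^g$ be the fixed point of $\mc T^g$, defined by backward induction.

\begin{proposition}[Clipped Backups]
\label{prop:clip}
For every $g$, the function $Q^g$ is the action-value function of a policy, and $\mc T^gg=\mc Tg$. For all bounded $f$ and $f'$,
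\begin{equation}
\label{eq:lipschitz}
|\mc T^gf-\mc T^gf'|(x_h)\le\E\big[\max_a|f-f'|(s_{h+1},a)\mid x_h\big].
\end{equation}
\begin{proof}
Take $f=Q^g$. The median lies between $0$ and $G_f$, so $\psi^{f,g}=\omega G_f$ for some function $\omega$ with values in $[0,1]$. Consider the policy that draws $a$ from $\pi_b(\cdot\mid s)$ and, with probability $\omega(s,a)$, replaces it by an action from $\pi_f$ (learning) or $\pi_e$ (evaluation). The mean of $f(s,\cdot)$ under this policy equals the mean of $(f+\psi^{f,g})(s,\cdot)$ under $\pi_b$. Thus $f$ solves the Bellman equation of this policy.

The second claim holds because $g+\psi^{g,g}=V_g$. For the third, note that $f+\psi^{f,g}=\med(f,V_f,f+G_g)$ for any $f$, and that the median is $1$-Lipschitz in the maximum norm.
\end{proof}
\end{proposition}

So $Q^g$ is realizable even when $g$ is wrong, and $g$ has small Bellman error whenever it is close to $Q^g$. The estimator builds a confidence set for $Q^g$ and looks for a $g$ that is close to that whole set.

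Let $\mc G_h$ consist of the functions $w_0+\sum_{j=1}^{H-1}(w_j-w_j')$, with all terms in $\mc F_h$, clipped to $[-H,H]$. Put
\[
Y_h^{f,g}=\sum_{t\ge h}r_t+\sum_{t>h}\psi^{f,g}(x_t),\qquad
\beta=\frac{22H^2}{n}\log\frac{4H|\mc F|^{2H+1}}{\delta}+24H^2\zeta^2 ,
\]
and let $\hE$ average over the $n$ trajectories. Using the squared-loss comparison of \citet{antos2008}, define $\mc C_g$ as the set of $f\in\mc F$ such that
\[
\hE\{f(x_h)-Y_h^{f,g}\}^2-\min_{u\in\mc G_h}\hE\{u(x_h)-Y_h^{f,g}\}^2\le2\beta\quad\text{for all }h.
\]
Among the $g\in\mc F$ with $\mc C_g$ nonempty, let $\hat g$ minimize
\begin{equation}
\label{eq:score}
\max_{f\in\mc C_g}\ \max_h\ \hE\{f(x_h)-g(x_h)\}^2 .
\end{equation}
If all the sets are empty, choose $\hat g$ arbitrarily. The estimator uses neither $\pi_b$ nor $C$.

\begin{theorem}
\label{thm:offline}
Suppose Assumptions~\ref{as:real} and~\ref{as:conc} hold, and let $\delta\in(0,1/2)$. For each task, with probability at least $1-\delta$,
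\[
J(\pi^\star)-J(\pi_{\hat g})\le52CH^2\sqrt\beta\quad\text{(learning)},\qquad
|V_{\hat g}(s_1)-J(\pi_e)|\le26CH^2\sqrt\beta\quad\text{(evaluation)}.
\]
In particular, $n=O\{C^2H^7\eps^{-2}\log(|\mc F|/\delta)\}$ trajectories give error at most $\eps+O(CH^3\zeta)$.
\end{theorem}

We prove this in Appendix~\ref{app:offline}.

\section{Overlap and Modeling Assumptions}
\label{sec:models}

\subsection{Value Models: Beyond Known Features and Completeness}

The model enters both theorems only through $\log|\mc F|$ and $\zeta$. They therefore cover cases in which the known feature dimension is too large to be useful.

\begin{example}[Unknown or Sparse Features]
Suppose that on each layer $Q^\pi(x)=\langle\phi(x),b_h^\pi\rangle$, with $\|\phi(x)\|\le1$ and $\|b_h^\pi\|\le R$. If $\phi$ is an unknown member of a finite set $\Phi$ of $d$-dimensional maps, a cover of the coefficients gives
\[
\log|\mc F|=O\{\log|\Phi|+dH\log(2+R/\zeta)\}.
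\]
If $\phi$ is known but each $b_h^\pi$ has at most $k$ nonzero entries, then $\log|\mc F|=O[kH\log\{d(2+R/\zeta)\}]$. In the second case the ambient dimension affects both theorems only logarithmically.
\end{example}

Our assumptions do not imply that a small class is closed under backups.

\begin{example}[Failure of Completeness]
Let $H=3$, with $N$ states in each of the last two layers, where $N$ is even. Actions have no effect, and $s_2$ is uniform. In one instance $s_3$ is uniform and independent of $s_2$, and the only reward is $1\{s_3\le N/2\}$. In the other instances all rewards vanish and $s_3=\sigma(s_2)$ for an unknown permutation $\sigma$. Two functions realize every policy in every instance, and $C$ is the number of actions. However, the backup of $1\{s_3\le N/2\}$ is $1\{\sigma(s_2)\le N/2\}$. A class containing this backup for all $\sigma$ has log-cardinality of order at least $N$.
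\end{example}

\subsection{Assumptions That Cannot Be Dropped}

Realizability without overlap is insufficient for general classes. Take a complete binary tree of depth $H$ with one rewarding path. On each layer, $Q^\pi$ is a constant multiple of the indicator of that path. Hence $\log|\mc F|=O\{H\log(1/\zeta)\}$, although finding the path takes order $2^H$ episodes.

Two known lower bounds delimit Theorem~\ref{thm:offline}. With isolated transitions in place of trajectories, the sample size must grow with the number of states, even under all-policy realizability \citep{foster2022}. With trajectories but realizability of only the target policy, evaluation can require exponentially many samples in $H$ \citep{jia2024}.

\section{Discussion}
\label{sec:discussion}

Under overlap, all-policy realizability is enough for polynomial sample complexity with an arbitrary value model, both online and from offline trajectories. No feature dimension appears, because the likelihood ratio bound controls each of the three relevant quantities: the change of measure, the loss from trimming, and the amount of exploration.

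The results are statistical, and both procedures enumerate $\mc F$. The offline bound has the parametric dependence $\eps^{-2}$, but we do not claim that its powers of $C$ and $H$ are optimal. The online bound establishes polynomial complexity with large exponents; our constants give $\eps^{-31}$ up to logarithmic factors. Determining the best online rate is a natural next question.

\appendix
\numberwithin{equation}{section}

\section{Proof of Theorem~\ref{thm:online}}
\label{app:online}

We assume $\zeta\le\kappa/2$. By \eqref{eq:constants}, this follows from the hypothesis of the theorem when $c$ is large enough. Fix $g^\star\in\mc F$ within $\zeta$ of $Q^\star$. We analyze the run in which $v$ is the largest grid point not exceeding $V_{g^\star}(s_1)$, so that
\begin{equation}
\label{eq:v}
v\ge J(\pi^\star)-\zeta-\eps/4 .
\end{equation}
Throughout, functions on layer $h$ are evaluated at $x_h$.

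\subsection{Concentration}

Every statistic in the procedure is a linear combination of batch averages of
\[
ww',\qquad w(g-Y_h^g),\qquad wZ_h^g,\qquad L_h^2,\qquad \textstyle\sum_tr_t,
\]
where $w,w'\in\mc W_h$ and $g\in\mc K$. These variables lie in intervals of lengths at most $1$, $B$, $B$, $H^2$ and $1$, respectively. Here we use $0\le Y_h^g\le H$ and $0\le Z_h^g\le H/p$. Each variable is determined as a function of the trajectory before its batch is drawn.

Over all runs there are at most $K=4(|\mc F|+1)^2(4H+1)M(4/\eps+1)$ such averages. Set
\begin{equation}
\label{eq:n}
n=\big\lceil(2\kappa^2)^{-1}\log(4K/\delta)\big\rceil .
\end{equation}
Apply Hoeffding's inequality conditionally on the past, followed by a union bound. With probability at least $1-\delta/2$, every average differs from its mean by at most $\kappa$ times the stated length. We work on this event.

The averages in Step 1 are then accurate to $B\kappa$. Those in Step 4 are accurate to $2B\kappa$, uniformly over $\mc U_h$. Those in Step 3 are accurate to $H^2\kappa\le CH^2p=\lambda^2/4$.

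\subsection{The Correct Candidate Survives}

We have $\|G_{g^\star}-G_{Q^\star}\|_\infty\le2\zeta$, so Proposition~\ref{prop:regret} gives $\|D^{g^\star}\|_\infty\le2H\zeta\le B\kappa$. Every experiment at layer $h$ follows $\pi_0$ after that layer. Thus the population averages for $g^\star$ in Step 1 are at most $B\kappa$ in absolute value, and $g^\star$ passes.

For Step 4, apply Proposition~\ref{prop:forecast} on each layer $t>h$ to
\[
\psi=\frac{p\,G_f\,\rho_{g^\star}}{\bar\rho+p}\in[0,\rho_{g^\star}],
\]
and approximate $Q^{\pi_0}$ by a member of $\mc F$. This produces a combination $u$ of members of $\mc F_h$ whose coefficients have $\ell_1$ norm at most $1+2(H-1)/p\le B$, with
\[
\big\|u-\E^{\pi_0}[Z_h^{g^\star}\mid x_h]\big\|_\infty\le\zeta+4\zeta(H-1)/p\le2B\zeta\le B\kappa .
\]
The same $u$ serves in all three experiments, so $g^\star$ passes Step 4. Hence $g^\star$ stays in $\mc K$ throughout the run.

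\subsection{Each Extension Spends Part of the Overlap Budget}

Define $\Phi=\sum_h\sum_x\max_{\pi\in\Pi_h}d_h^\pi(x)$. By Proposition~\ref{prop:budget}, $0\le\Phi\le CH$. We show that an extension in a round with $J(\pi_f)<v-2H\gamma$ increases $\Phi$ by at least $\gamma^2/(16H^2)$.

Since $V_f(s_1)\ge v$, one of the $2H-1$ terms in Proposition~\ref{prop:regret} exceeds $\gamma$ in absolute value. Thus there is a layer $h$, and an $h$-experiment $P$ with $\pi_f$ or $\pi_f^h$, such that
\begin{equation}
\label{eq:violation}
|\E_P(f-Y_h^f)|>\gamma .
\end{equation}
Let $P_0$ be the list experiment at layer $h$ before the extension. Let $\mc K$ be the candidate set in Step 2, and let $\mc K'$ be the set after Step 4. Define
\[
\bar u=\frac1{|\mc K'|}\sum_{g\in\mc K'}u_h^g,\qquad
\bar Z=\frac1{|\mc K'|}\sum_{g\in\mc K'}Z_h^g,\qquad
R=f-\bar u,\qquad \Xi=Y_h^f-\bar Z .
\]
Then $R$ is a function of $x_h$, and
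\begin{equation}
\label{eq:decomp}
R=(f-Y_h^f)+\Xi-(\bar u-\bar Z).
\end{equation}

We bound the three terms in turn. Because $f$ passed Step 1,
\begin{equation}
\label{eq:own}
|\E_{P_0}[w(f-Y_h^f)]|\le3B\kappa\qquad(w\in\mc W_h).
\end{equation}
The uniform laws on $\mc K$ and $\mc K'$ are within $\theta$ in total variation, and $0\le Z_h^g\le B$. Hence \eqref{eq:average} gives $|\Xi-L_h|\le\theta B=\lambda$. Since the round passed Step 3, $\|L_h\|\le\lambda$ under both $P_0$ and $P$. Therefore
\begin{equation}
\label{eq:xi}
\|\Xi\|_{P_0}\le2\lambda,\qquad\|\Xi\|_P\le2\lambda .
\end{equation}
Averaging the conditions in Step 4 over $\mc K'$ gives, under both $P_0$ and $P$,
\begin{equation}
\label{eq:witness}
|\E[w(\bar u-\bar Z)]|\le5B\kappa\qquad(w\in\mc W_h).
\end{equation}

The function $R$ is a combination of members of $\mc W_h$ with $\ell_1$ norm at most $B+1\le2B$. We may therefore use $R$ as the test function in \eqref{eq:own} and \eqref{eq:witness}, at the cost of a factor $2B$. Multiply \eqref{eq:decomp} by $R$, take expectations under $P_0$, and use $16B^2\kappa=\lambda^2$:
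\[
\|R\|_{P_0}^2\le6B^2\kappa+2\lambda\|R\|_{P_0}+10B^2\kappa=2\lambda\|R\|_{P_0}+\lambda^2 .
\]
It follows that $\|R\|_{P_0}\le3\lambda$.

Under $P$, we use $|f-Y_h^f|\le H$ in place of \eqref{eq:own}. The same calculation gives
\[
\|R\|_P^2\le(H+2\lambda)\|R\|_P+\lambda^2,
\]
so $\|R\|_P\le H+3\lambda\le2H$. Finally, take the expectation of \eqref{eq:decomp} under $P$, and use \eqref{eq:violation}, \eqref{eq:xi} and \eqref{eq:witness} with $w=1$:
\[
|\E_PR|\ge\gamma-2\lambda-5B\kappa\ge\gamma-3\lambda .
\]

Before the extension, $\Pi_h$ has at most $2T$ entries. The squared norms of $R$ under their laws thus sum to at most $2T(3\lambda)^2$. Applying Proposition~\ref{prop:budget} to the laws of $x_h$ yields
\[
\gamma-3\lambda\le3\lambda\sqrt{2T}+2H\sqrt N .
\]
Our choice of $\lambda$ ensures $3\lambda(1+\sqrt{2T})\le\gamma/2$, so $N\ge\gamma^2/(16H^2)$. The policy defining $P$ is appended to $\Pi_h$, and so $\Phi$ increases by at least this amount.

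\subsection{Proof of Theorem~\ref{thm:online}}

Call a round \emph{good} if the conclusion of Proposition~\ref{prop:trim} holds for its draw of $f$. Count any rounds after the run has stopped as good. Given the past, each round is good with probability at least $1/2$. By the Azuma--Hoeffding inequality, at least $M/4$ of the $M$ rounds are good, except with probability $e^{-M/8}\le\delta/2$.

In a good round that is carried out, $\E L_h^2\le\lambda^2/2$ in every experiment, so the round passes Step 3. It then either removes at least a fraction $\theta$ of $\mc K$ or makes an extension. Since $g^\star$ survives, the first outcome occurs at most $\theta^{-1}\log|\mc F|$ times. As $M/4>T+\theta^{-1}\log|\mc F|$, the run completes $T$ extensions.

If every recorded policy had $J(\pi_f)<v-2H\gamma$, then $\Phi$ would increase by at least $T\gamma^2/(16H^2)>CH$, which is impossible. Some recorded policy therefore has value at least $v-2H\gamma=v-\eps/4$. The final selection loses at most $2\kappa$. By \eqref{eq:v},
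\[
J(\hat\pi)\ge J(\pi^\star)-\eps/2-\zeta-2\kappa\ge J(\pi^\star)-\eps .
\]

The procedure uses at most $(4/\eps+1)(4H+1)Mn$ episodes. From \eqref{eq:constants}, $\theta^{-1}=O(C^{5/2}H^{27/2}\eps^{-6})$. The total is thus
\[
O\Big\{H\eps^{-1}\theta^{-5}\log(|\mc F|/\delta)\log\frac{CH|\mc F|}{\eps\delta}\Big\},
\]
which is at most the stated bound for a large enough $c$. \qed

\section{Proof of Theorem~\ref{thm:offline}}
\label{app:offline}

Write $\|\cdot\|_h$ for the $L^2(d_h^{\pi_b})$ norm, and let $U_h^{f,g}(x_h)=\E^{\pi_b}[Y_h^{f,g}\mid x_h]$. Let $\beta_0$ be the first term in the definition of $\beta$, so that $\beta=\beta_0+24H^2\zeta^2$. Fix $g^\circ\in\mc F$ within $\zeta$ of $Q^\circ$.

\subsection{Concentration}

Fix $f,g\in\mc F$, a layer $h$, and $u\in\mc G_h$. Abbreviate $Y=Y_h^{f,g}$ and $U=U_h^{f,g}$, and let $X=(u-Y)^2-(U-Y)^2$. All of $u$, $U$ and $Y$ lie in $[-H,H]$. Hence $|X|\le4H^2$, $\E X=\|u-U\|_h^2$, and $\E X^2\le16H^2\E X$. By Bernstein's inequality, with probability at least $1-2e^{-\iota}$,
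\[
|\hE X-\E X|\le\Big(\frac{32H^2\iota\,\E X}{n}\Big)^{1/2}+\frac{16H^2\iota}{3n}\le\frac{\E X}{2}+\frac{22H^2\iota}{n}.
\]
The same bound holds for $X=\{f(x_h)-g(x_h)\}^2$. Since $|\mc G_h|\le|\mc F|^{2H-1}$, there are at most $2H|\mc F|^{2H+1}$ variables of these two types. With probability at least $1-\delta$, all of them satisfy
\begin{equation}
\label{eq:bernstein}
\tfrac12\E X-\beta_0\le\hE X\le\tfrac32\E X+\beta_0 .
\end{equation}
We work on this event. Note that $\mc F_h\subset\mc G_h$, so \eqref{eq:bernstein} also covers $u=f$.

\subsection{Every Confidence Set Contains a Policy Value}

Fix $g\in\mc F$. By Proposition~\ref{prop:clip} and Assumption~\ref{as:real}, some $f^g\in\mc F$ is within $\zeta$ of $Q^g$. Unrolling the fixed-point equation gives $Q^g=U_h^{Q^g,g}$ on layer $h$. Replacing $Q^g$ by $f^g$ changes each clipped gap by at most $2\zeta$. Thus $|f^g-U_h^{f^g,g}|\le2H\zeta$ on that layer.

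By \eqref{eq:bernstein}, the difference of losses in the definition of $\mc C_g$, evaluated at $f^g$, is at most $6H^2\zeta^2+2\beta_0\le2\beta$. Hence
\begin{equation}
\label{eq:contains}
f^g\in\mc C_g\qquad\text{for every }g\in\mc F .
\end{equation}

\subsection{The Correct Candidate Has a Small Confidence Set}

Let $f\in\mc C_{g^\circ}$. We have $|\psi^{f,g^\circ}|\le|G_{g^\circ}|\le\rho_{g^\circ}$. Apply Proposition~\ref{prop:forecast} with $\pi_0=\pi_b$ on each later layer, and approximate $Q^{\pi_b}$. This shows that some member of $\mc G_h$ is uniformly within $4H\zeta$ of $U_h^{f,g^\circ}$.

Put $D_h=f-U_h^{f,g^\circ}$ on layer $h$. The definition of $\mc C_{g^\circ}$ and \eqref{eq:bernstein} give
\[
\tfrac12\|D_h\|_h^2-\beta_0\le2\beta+24H^2\zeta^2+\beta_0=3\beta,
\]
so $\|D_h\|_h^2\le8\beta$. As in the proof of Proposition~\ref{prop:regret}, the residual $e=f-\mc T^{g^\circ}f$ satisfies
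\[
e(x_h)=D_h(x_h)-\E^{\pi_b}[D_{h+1}(x_{h+1})\mid x_h].
\]
The data are trajectories of $\pi_b$, so Jensen's inequality gives $\|e\|_h\le2\sqrt{8\beta}\le6\sqrt\beta$.

We also have $|g^\circ-\mc T^{g^\circ}g^\circ|=|g^\circ-\mc Tg^\circ|\le2\zeta\le\sqrt\beta$. Let $\sigma$ be a policy that maximizes $|f-g^\circ|(s,a)$ over $a$ at each state. Iterating \eqref{eq:lipschitz},
\[
|f-g^\circ|(x_h)\le\sum_{t\ge h}\E^\sigma\big[|e(x_t)|+\sqrt\beta\mid x_h\big].
\]
Take the norm $\|\cdot\|_h$ of both sides. Apply Jensen's inequality, and then \eqref{eq:transfer} to the policy that follows $\pi_b$ through layer $h$ and $\sigma$ afterwards. The result is
\[
\|f-g^\circ\|_h\le7H\sqrt{C\beta}.
\]
By \eqref{eq:bernstein}, the criterion \eqref{eq:score} at $g^\circ$ is at most $75CH^2\beta$.

\subsection{Proof of Theorem~\ref{thm:offline}}

The criterion at $\hat g$ is no larger than at $g^\circ$. By \eqref{eq:contains} and \eqref{eq:bernstein}, $\|f^{\hat g}-\hat g\|_h^2\le152CH^2\beta$ for every $h$. Since $\zeta\le(\beta/24)^{1/2}$, the difference $\Delta=\hat g-Q^{\hat g}$ satisfies
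\[
\|\Delta\|_h\le13H\sqrt{C\beta}.
\]
Proposition~\ref{prop:clip} gives $\hat g-\mc T\hat g=\Delta-(\mc T^{\hat g}\hat g-\mc T^{\hat g}Q^{\hat g})$. By \eqref{eq:lipschitz} and \eqref{eq:transfer}, every policy $\pi$ therefore satisfies
\begin{equation}
\label{eq:bellman}
\E^\pi|\hat g-\mc T\hat g|(x_h)\le\E^\pi|\Delta|(x_h)+\E^\pi\max_a|\Delta|(s_{h+1},a)\le26CH\sqrt\beta .
\end{equation}
Here the last expectation is taken under the law of $x_{h+1}$ for the policy that follows $\pi$ through layer $h$ and then takes the maximizing action.

For evaluation, telescoping gives
\[
V_{\hat g}(s_1)-J(\pi_e)=\sum_h\E^{\pi_e}(\hat g-\mc T\hat g)(x_h),
\]
and \eqref{eq:bellman} yields the claim. For learning, telescoping and the inequality $\hat g(s,a)\le V_{\hat g}(s)$ give
\[
V_{\hat g}(s_1)-J(\pi_{\hat g})=\sum_h\E^{\pi_{\hat g}}(\hat g-\mc T\hat g)(x_h),\qquad
J(\pi^\star)-V_{\hat g}(s_1)\le\sum_h\E^{\pi^\star}(\mc T\hat g-\hat g)(x_h).
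\]
Adding these and applying \eqref{eq:bellman} proves the learning bound. The sample size follows from $\beta=O\{H^3n^{-1}\log(|\mc F|/\delta)+H^2\zeta^2\}$. \qed

\begin{thebibliography}{99}

\bibitem[Amortila et~al.(2024)]{amortila2024}
Amortila, P., Foster, D.~J., Jiang, N., Sekhari, A. and Xie, T. (2024). Harnessing density ratios for online reinforcement learning. \emph{International Conference on Learning Representations}.

\bibitem[Antos et~al.(2008)]{antos2008}
Antos, A., Szepesv\'ari, C. and Munos, R. (2008). Learning near-optimal policies with Bellman-residual minimization based fitted policy iteration and a single sample path. \emph{Machine Learning} 71, 89--129.

\bibitem[Bagnell et~al.(2003)]{bagnell2003}
Bagnell, J.~A., Kakade, S., Ng, A.~Y. and Schneider, J. (2003). Policy search by dynamic programming. \emph{Advances in Neural Information Processing Systems}.

\bibitem[Chen and Jiang(2019)]{chen2019}
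Chen, J. and Jiang, N. (2019). Information-theoretic considerations in batch reinforcement learning. \emph{International Conference on Machine Learning}.

\bibitem[D'Amour et~al.(2021)]{damour2021}
D'Amour, A., Ding, P., Feller, A., Lei, L. and Sekhon, J. (2021). Overlap in observational studies with high-dimensional covariates. \emph{Journal of Econometrics} 221, 644--654.

\bibitem[Foster et~al.(2022)]{foster2022}
Foster, D.~J., Krishnamurthy, A., Simchi-Levi, D. and Xu, Y. (2022). Offline reinforcement learning: fundamental barriers for value function approximation. \emph{Conference on Learning Theory}.

\bibitem[Jia et~al.(2024)]{jia2024}
Jia, Z., Rakhlin, A., Sekhari, A. and Wei, C.-Y. (2024). Offline reinforcement learning: role of state aggregation and trajectory data. \emph{Conference on Learning Theory}.

\bibitem[Jiang et~al.(2017)]{jiang2017}
Jiang, N., Krishnamurthy, A., Agarwal, A., Langford, J. and Schapire, R.~E. (2017). Contextual decision processes with low Bellman rank are PAC-learnable. \emph{International Conference on Machine Learning}.

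\bibitem[Kakade and Langford(2002)]{kakade2002}
Kakade, S. and Langford, J. (2002). Approximately optimal approximate reinforcement learning. \emph{International Conference on Machine Learning}.

\bibitem[Ke et~al.(2026)]{ke2026}
Ke, Y., Zhang, Z. and Wang, R. (2026). Frozen policy iteration: computationally efficient RL under linear $Q^\pi$ realizability for deterministic dynamics. arXiv:2603.00716.

\bibitem[Littlestone(1988)]{littlestone1988}
Littlestone, N. (1988). Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. \emph{Machine Learning} 2, 285--318.

\bibitem[Liu et~al.(2026)]{liu2026}
Liu, H., Snyder, B. and Wei, C.-Y. (2026). On the complexity of offline reinforcement learning with $Q^\star$-approximation and partial coverage. arXiv:2602.12107.

\bibitem[Mhammedi(2024)]{mhammedi2024linear}
Mhammedi, Z. (2024). Sample and oracle efficient reinforcement learning for MDPs with linearly-realizable value functions. arXiv preprint.

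\bibitem[Mhammedi et~al.(2024)]{mhammedi2024resets}
Mhammedi, Z., Foster, D.~J. and Rakhlin, A. (2024). The power of resets in online reinforcement learning. arXiv:2404.15417.

\bibitem[Munos and Szepesv\'ari(2008)]{munos2008}
Munos, R. and Szepesv\'ari, C. (2008). Finite-time bounds for fitted value iteration. \emph{Journal of Machine Learning Research} 9, 815--857.

\bibitem[Murphy(2003)]{murphy2003}
Murphy, S.~A. (2003). Optimal dynamic treatment regimes. \emph{Journal of the Royal Statistical Society, Series B} 65, 331--355.

\bibitem[Robins(2004)]{robins2004}
Robins, J.~M. (2004). Optimal structural nested models for optimal sequential decisions. \emph{Proceedings of the Second Seattle Symposium in Biostatistics}, 189--326.

\bibitem[Tkachuk et~al.(2024)]{tkachuk2024}
Tkachuk, V., Weisz, G. and Szepesv\'ari, C. (2024). Trajectory data suffices for statistically efficient learning in offline RL with linear $q^\pi$-realizability and concentrability. \emph{Advances in Neural Information Processing Systems}.

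\bibitem[Tkachuk et~al.(2025)]{tkachuk2025}
Tkachuk, V., Szepesv\'ari, C. and Tan, X. (2025). Trajectory data suffices for statistically efficient policy evaluation in finite-horizon offline RL with linear $q^\pi$-realizability and concentrability. arXiv preprint.

\bibitem[Weisz et~al.(2023)]{weisz2023}
Weisz, G., Gy\"orgy, A. and Szepesv\'ari, C. (2023). Online RL in linearly $q^\pi$-realizable MDPs is as easy as in linear MDPs if you learn what to ignore. \emph{Advances in Neural Information Processing Systems}.

\bibitem[Xie and Jiang(2021)]{xie2021}
Xie, T. and Jiang, N. (2021). Batch value-function approximation with only realizability. \emph{International Conference on Machine Learning}.

\bibitem[Xie et~al.(2023)]{xie2023}
Xie, T., Foster, D.~J., Bai, Y., Jiang, N. and Kakade, S.~M. (2023). The role of coverage in online reinforcement learning. \emph{International Conference on Learning Representations}.

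\bibitem[Zanette and Wainwright(2022)]{zanette2022}
Zanette, A. and Wainwright, M.~J. (2022). Bellman residual orthogonalization for offline reinforcement learning. \emph{Advances in Neural Information Processing Systems}.

\end{thebibliography}

\end{document}
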